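\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\ip}{{\langle\ ,\ \rangle}}
\newcommand{\ECA}{\mathcal{ECA}}
\newcommand{\CEXT}{\mathcal{CEXT}(\cA)_\ip}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{The first Pontryagin class and the Cartan algebra}
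\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bressler's theorem that the stack of Courant extensions
of a transitive Lie algebroid with an invariant pairing has class $-\frac12$
times the first Pontryagin class. The pairing is a cocycle in the Cartan algebra
of the algebroid, and Courant extensions are, locally, its primitives. The
argument is the same in the smooth, analytic and algebraic settings and allows
the pairing to be degenerate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Pontryagin obstruction}
Let $\cA$ be a transitive Lie algebroid on $X$, and let $\ip$ be an invariant
symmetric pairing on the kernel $\g$ of its anchor. The Chern--Weil construction
attaches to these data the first Pontryagin class
$\Pi(\cA,\ip)\in H^4(X;\tau_{\leq4}\Omega^{\geq2}_X)$. The same data pose a
lifting problem: extend $\cA$ by $\Omega^1_X$ to a Courant algebroid which
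induces the given pairing. The local solutions form a stack $\CEXT$. If it is
locally non-empty, this stack is a torsor under exact Courant algebroids, and so
has a class in $H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)$.

The main theorem of Bressler's paper \cite[Theorem 4.1]{Br} says that the image
of this class in $H^4(X;\tau_{\leq4}\Omega^{\geq2}_X)$ is
$-\frac12\Pi(\cA,\ip)$. We prove it, together with the torsor property, as
Theorem \ref{thm:main}.

\subsection{Earlier proofs}
Bressler splits an extension as $\Omega^1_X\oplus\g\oplus\cT_X$ by means of a
connection. He then calculates in components the bracket, its Jacobiator, the
effect of a change of connection, and the composite of three such changes
\cite[\S\S3.2--3.6]{Br}. In the smooth case the existence criterion goes back to
\v Severa \cite[Letter 4]{S1}; it was extended to regular algebroids in
\cite{CSX}. These proofs also calculate in a splitting.

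Two conceptual proofs are known. When $\cA$ is the Atiyah algebra of a smooth
principal bundle, \v Severa obtains Courant extensions by reduction of
equivariant exact Courant algebroids on the total space
\cite[Theorems 4 and 5]{S2}. For other $\cA$ he refers to the direct
calculation. Pym and Safronov treat non-degenerate pairings in the smooth,
analytic and algebraic settings, as an application of their classification of
$2$-shifted symplectic $L_\infty$ algebroids \cite[\S5.4.1]{PS}. For holomorphic
principal bundles see also \cite{GRT}.

\subsection{The pairing as a cocycle}
We work in the sheaf of differential graded algebras
$K=\bigwedge\cA^\vee\otimes S\g^\vee$, which contains the de Rham complex of
$X$. The pairing is a global cocycle $\langle u,u\rangle$ of degree four in $K$.
The proof consists of two observations.

First, a local solution $\Phi$ of $D\Phi=\frac12\langle u,u\rangle$ cuts out a
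Courant extension inside $\cA\oplus\cA^\vee$. A single identity,
\eqref{eq:key}, shows both that this subsheaf is closed under the bracket and
that the Jacobi identity holds. Solutions which differ by $DB$ give extensions
related by $\exp(B)$, and these maps compose additively.

Second, $K$ has a global ``connection'', namely zero, whose Pontryagin form is
$\langle u,u\rangle$. Add it as an extra vertex to the simplices of connections
which define $\Pi(\cA,\ip)$. The Stokes formula then supplies the local
solutions, the gluing maps and their cocycle.

Thus no bracket is written in a splitting, and no Chern--Simons form has to be
evaluated. Neither a principal bundle nor homotopical algebra is needed.

\subsection{Sources}
For an Atiyah algebra, $K$ is Cartan's model of equivariant cohomology \cite{Ca},
and our curvature is the equivariant curvature of \cite[Chapter 7]{BGV}. For
group actions on exact Courant algebroids, the equation for $\Phi$ appears in
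Bursztyn--Cavalcanti--Gualtieri \cite[\S2]{BCG}, and its solution by the
Chern--Simons form is used in \cite{S2}. Our construction is an infinitesimal
version of theirs and is closest to these two works. Closed $3$-forms on $\cA$
serve as classifying data in \cite{CSX}, and Courant structures are viewed as
trivializations of a shifted form in \cite{PS}. Reading the Jacobi identity as a
statement about an action follows \cite[Letter 1]{S1}. Pre-Courant structures
and their Jacobiators are studied in \cite{V,LSX}. Transgression over simplices
is classical \cite{Bo,CS}.

We take for granted only the Cartan calculus on a Lie algebroid \cite{M}, the
Stokes formula, and the classification of torsors by hypercohomology \cite{Bre}.

\section{Courant extensions}

\subsection{Definitions}
Throughout, $X$ is a $C^\infty$ manifold, a complex manifold, or a smooth complex
algebraic variety. We fix a transitive Lie algebroid $\cA$, locally free of
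finite rank, with anchor $\pi:\cA\to\cT_X$ and $\g=\ker\pi$. We also fix a
symmetric $\cO_X$-bilinear pairing on $\g$, possibly degenerate, such that
\[
\pi(a)\langle x,y\rangle=\langle[a,x],y\rangle+\langle x,[a,y]\rangle
\qquad(a\in\cA,\ x,y\in\g).
\]
A \emph{connection} is an $\cO_X$-linear section $\nabla$ of $\pi$; connections
exist locally. The curvature of $\nabla$ is
$c(\nabla)(\xi,\eta)=[\nabla\xi,\nabla\eta]-\nabla[\xi,\eta]$, and its
\emph{Pontryagin form} is $\langle c(\nabla)\wedge c(\nabla)\rangle$.

\begin{definition}
A \emph{pre-Courant extension} of $(\cA,\ip)$ is an extension of $\cO_X$-modules
\[
0\to\Omega^1_X\to\cQ\xrightarrow{\ q\mapsto\bar q\ }\cA\to0
\]
with a bracket, bilinear over constants and lifting that of $\cA$, and a
symmetric $\cO_X$-bilinear pairing. Writing $\pi(q)=\pi(\bar q)$, we require, for
$f\in\cO_X$ and $\eta\in\Omega^1_X$,
\begin{align}
[q,fq']&=f[q,q']+\pi(q)(f)q',\label{ax:leib}\\
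[q,df]&=d(\pi(q)f),\label{ax:df}\\
\langle q,\eta\rangle&=\iota_{\pi(q)}\eta,\label{ax:form}\\
\pi(q)\langle q',q''\rangle&=\langle[q,q'],q''\rangle+\langle q',[q,q'']\rangle,
\label{ax:inv}\\
[q,q]&=\tfrac12d\langle q,q\rangle,\label{ax:sym}\\
\langle q,q\rangle&=\langle\bar q,\bar q\rangle\quad\text{if }\pi(q)=0.
\label{ax:ind}
\end{align}
It is a \emph{Courant extension} if the Jacobiator
$J(q,q',q'')=[q,[q',q'']]-[[q,q'],q'']-[q',[q,q'']]$ vanishes. A \emph{morphism}
is an $\cO_X$-linear map which preserves the bracket and the pairing and induces
the identity on $\Omega^1_X$ and on $\cA$.
\end{definition}

Courant extensions form a stack in groupoids, denoted $\CEXT$. This is the stack
of \cite{Br}. There one starts from a map $\Omega^1_X\to\cQ$ with cokernel $\cA$,
and its injectivity follows from \eqref{ax:form} and transitivity.

\subsection{Twists}
For $H\in\Omega^3_X$, let $\cQ_H$ be the pre-Courant extension obtained from
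$\cQ$ by adding $\iota_{\pi(q')}\iota_{\pi(q)}H$ to $[q,q']$. For
$B\in\Omega^2_X$ put $\exp(B)q=q+\iota_{\pi(q)}B$.

\begin{lemma}\label{lem:local}
Suppose that $\cQ$ and $\cQ'$ are pre-Courant extensions. Then, locally,
$\cQ'\cong\cQ_H$ for some $H\in\Omega^3_X$.
\end{lemma}

\begin{proof}
Working locally, identify the two extensions of modules, choose a connection
$\nabla$, and put $h=\nabla\pi$. By \eqref{ax:form} and \eqref{ax:ind} the
difference $\ip'-\ip$ descends to a symmetric form $\sigma$ on $\cA$ which
vanishes on $\g\times\g$. Define $\psi:\cA\to\Omega^1_X$ by
$\iota_\xi\psi(a)=\sigma(a-\frac12ha,\nabla\xi)$. Then
\[
2\iota_{\pi(a)}\psi(a)=\sigma(a,a)-\sigma(a-ha,a-ha)=\sigma(a,a),
\]
so $q\mapsto q+\psi(\bar q)$ is an isometry $\cQ'\to\cQ$. We may therefore assume
that the pairings agree.

The difference $\delta=[\ ,\ ]'-[\ ,\ ]$ takes values in $\Omega^1_X$. The
expression $\langle\delta(q,q'),q''\rangle$ is skew in $q,q'$ by \eqref{ax:sym},
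and in $q',q''$ by \eqref{ax:inv}. By \eqref{ax:form} it is an $\cO_X$-linear
function of $\pi(q'')$. Hence it equals $H(\pi q,\pi q',\pi q'')$ for a $3$-form
$H$, and $\cQ'=\cQ_H$.
\end{proof}

\subsection{The class of a torsor}\label{ss:class}
Let $\ECA$ be the stack of \emph{exact} Courant algebroids, that is, Courant
extensions of $\cT_X$. It is the Picard stack of the complex
$\Omega^2_X\to\Omega^{3,cl}_X$: locally its objects are the twists
$(\cT_X\oplus\Omega^1_X)_H$ of the standard algebroid by closed forms, and its
morphisms are the maps $\exp(B)$. (This is \v Severa's classification, and also
the case $\cA=\cT_X$ of Proposition \ref{prop:torsor} below.) It acts on $\CEXT$
by Baer sum. The map $((\pi(q),\eta),q)\mapsto q+\eta$ identifies the Baer sum of
$(\cT_X\oplus\Omega^1_X)_H$ and $\cQ$ with $\cQ_H$, compatibly with $\exp(B)$.

So $\CEXT$ is an $\ECA$-torsor when it is locally non-empty and the following
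hold.
\begin{itemize}
\item[(T1)] The Courant extensions are, locally and up to isomorphism, exactly the
twists of any one of them by closed $3$-forms.
\item[(T2)] The morphisms $\cQ_H\to\cQ_{H'}$ are exactly the maps $\exp(B)$ with
$B\in\Omega^2_X$ and $H=H'+dB$.
\end{itemize}

On \v Cech $p$-cochains we use the total differential $\check\partial+(-1)^pd$.
Suppose given an open cover $\{U_i\}$, Courant extensions $\cQ_i$ on $U_i$, and,
on the overlaps, closed $3$-forms $H_{ij}$ and morphisms
$\phi_{ij}:\cQ_j\to(\cQ_i)_{H_{ij}}$. By (T2),
\begin{equation}\label{eq:class}
\phi_{ij}\phi_{jk}=\exp(B_{ijk})\phi_{ik}
\end{equation}
for unique $2$-forms $B_{ijk}$, and $(H_{ij},B_{ijk})$ is a cocycle. It
represents \emph{the class of the torsor} in
$H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)$. Appendix \ref{app} compares these signs
with those of \cite{Br}.

\section{The Cartan algebra}

\subsection{The differential}
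Put $\Omega_\cA=\bigwedge\cA^\vee$. The anchor identifies $\Omega^\bullet_X$ with
the subalgebra of forms killed by contraction with $\g$. Let
\[
K=\Omega_\cA\otimes_{\cO_X}S\g^\vee,\qquad\deg\cA^\vee=1,\quad\deg\g^\vee=2,
\]
where $S\g^\vee$ is the sheaf of polynomial functions on $\g$. In particular,
\[
K^2=\Omega^2_\cA\oplus\g^\vee,\qquad
K^3=\Omega^3_\cA\oplus(\cA^\vee\otimes\g^\vee).
\]
The bracket makes $\g$ a representation of $\cA$. Hence $K$ and $K\otimes\g$ carry
the Chevalley--Eilenberg differential $d$, the contractions $\iota_a$ and the Lie
derivatives $L_a=[d,\iota_a]$, for $a\in\cA$. These operators preserve the
polynomial degree.

\begin{notation}
Let $u\in\g^\vee\otimes\g\subset K^2\otimes\g$ be the identity of $\g$. In a local
frame, $u=\sum u^m\otimes e_m$. Put
\[
\iota_u=\sum u^m\iota_{e_m},\qquad D=d+\iota_u .
\]
\end{notation}

The operator $D$ restricts to $d$ on $\Omega^\bullet_X$. It obeys the Leibniz rule
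for the product of $K$ and for the bracket and the pairing on $K\otimes\g$; for
the pairing this is the invariance assumption. Also $Du=0$, since the identity of
$\g$ is invariant.

\begin{lemma}
$D^2=0$ on $K$, and $D^2=[u,\ ]$ on $K\otimes\g$.
\end{lemma}

\begin{proof}
Since $d^2=\iota_u^2=0$, we have $D^2=d\iota_u+\iota_ud$, and it suffices to
evaluate this derivation on generators. It sends $f\in\cO_X$ to $\pi(u)f=0$,
$\mu\in\g^\vee$ to $-\mu([u,u])=0$, and $y\in\g$ to $[u,y]$. For
$\alpha\in\cA^\vee$, the values of $d\iota_u\alpha$ and $\iota_ud\alpha$ on
$(a,y)\in\cA\times\g$ are $d\alpha(a,y)$ and $d\alpha(y,a)$, which cancel.
\end{proof}

Contractions anticommute with $\iota_u$. Therefore the Cartan formulas hold on $K$
with $D$ in place of $d$:
\begin{equation}\label{eq:cartan}
[D,\iota_a]=L_a,\quad[D,L_a]=0,\quad[L_a,\iota_b]=\iota_{[a,b]},\quad
[L_a,L_b]=L_{[a,b]}.
\end{equation}

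\subsection{Curvature}
For any $\gamma\in\cA^\vee\otimes\g$ put
\[
F_\gamma=u+D\gamma+\tfrac12[\gamma,\gamma]\in K^2\otimes\g .
\]
Then $DF_\gamma=[u,\gamma]+[D\gamma,\gamma]=-[\gamma,F_\gamma]$. By invariance of
the pairing, $D\langle F_\gamma,F_\gamma\rangle=0$.

Two cases concern us. For $\gamma=0$ we have $F_0=u$. For a connection $\nabla$,
put $\gamma_\nabla=\nabla\pi-\id:\cA\to\g$. If $\gamma=\gamma_\nabla$, then
$\iota_u\gamma=-u$, so $F_\gamma=d\gamma+\frac12[\gamma,\gamma]$ and
\[
F_\gamma(a,b)=[a+\gamma a,\,b+\gamma b]-(\id+\gamma)[a,b]=c(\nabla)(\pi a,\pi b).
\]
Thus $F_{\gamma_\nabla}=c(\nabla)$.

\subsection{Chern--Simons forms}\label{ss:CS}
Given $\gamma_0,\dots,\gamma_p\in\cA^\vee\otimes\g$, adjoin to $K$ the polynomial
forms on the simplex $\Delta^p$, with barycentric coordinates $t_i$, and replace
$D$ by $D+d_t$. The curvature of $\gamma_t=\sum t_i\gamma_i$ is then
$\widetilde F=F_{\gamma_t}+\sum dt_i\,\gamma_i$. Put
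\[
P(\gamma_0,\dots,\gamma_p)=\int_{\Delta^p}\langle\widetilde F,\widetilde F\rangle
\in K^{4-p},
\]
where the $dt_i$ are moved to the left and $dt_1\cdots dt_p$ is positive. Counting
the $dt_i$ shows that $P$ lies in $\Omega^2_\cA$ for $p=2$ and vanishes for
$p\geq3$. The integrand is $(D+d_t)$-closed by the calculation above, so the
Stokes formula gives
\begin{equation}\label{eq:stokes}
\sum_{i=0}^p(-1)^iP(\gamma_0,\dots,\widehat{\gamma_i},\dots,\gamma_p)
+(-1)^pDP(\gamma_0,\dots,\gamma_p)=0 .
\end{equation}

Suppose that $\gamma_i=\gamma_{\nabla_i}$ for connections $\nabla_i$. Then
$\widetilde F=c(\sum t_i\nabla_i)+\sum dt_i(\nabla_i-\nabla_0)$ is the ordinary
curvature of the interpolating connection on $X\times\Delta^p$, and $P$ is a form
on $X$. For connections $\nabla_i$ on the members of an open cover, the forms
\[
\Pi_i=P(\gamma_i),\qquad\Pi_{ij}=P(\gamma_i,\gamma_j),\qquad
\Pi_{ijk}=P(\gamma_i,\gamma_j,\gamma_k)
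\]
make up a \v Cech--de Rham cocycle, by \eqref{eq:stokes}. Its class in
$H^4(X;\tau_{\leq4}\Omega^{\geq2}_X)$ is, by definition, the \emph{first
Pontryagin class} $\Pi(\cA,\ip)$; see \cite[Appendix A]{Br}.

\section{From primitives to extensions}

\subsection{The construction}
Call $\Phi\in K^3$ \emph{admissible} if
\[
R_\Phi:=D\Phi-\tfrac12\langle u,u\rangle\quad\text{lies in }\Omega^4_X .
\]
Every connection $\nabla$ gives an example. Indeed, by \eqref{eq:stokes} with
$p=1$,
\begin{equation}\label{eq:example}
\Phi_\nabla:=-\tfrac12P(0,\gamma_\nabla)\quad\text{has}\quad
R_{\Phi_\nabla}=-\tfrac12\langle c(\nabla)\wedge c(\nabla)\rangle .
\end{equation}

Suppose that $\Phi$ is admissible. For $q=(a,\alpha)$ and $q'=(a',\alpha')$ in
$\cA\oplus\cA^\vee$ put
\begin{gather*}
\omega_q=D\alpha-\iota_a\Phi\in K^2,\qquad
\cQ_\Phi=\{q\mid\omega_q\in\Omega^2_\cA\},\\
\langle q,q'\rangle=\iota_a\alpha'+\iota_{a'}\alpha,\qquad
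[q,q']=\bigl([a,a'],\,L_a\alpha'-\iota_{a'}\omega_q\bigr).
\end{gather*}

\begin{proposition}\label{prop:construction}
$\cQ_\Phi$ is a pre-Courant extension. It is a Courant extension if and only if
$R_\Phi=0$. Moreover, $\cQ_{\Phi+H}=(\cQ_\Phi)_H$ for $H\in\Omega^3_X$.
\end{proposition}

\begin{proof}
Write $\Phi=C+\lambda$ with $C\in\Omega^3_\cA$ and
$\lambda\in\cA^\vee\otimes\g^\vee$. The condition defining $\cQ_\Phi$ reads
$\alpha|_\g=\lambda(a,\cdot)$. Hence $\cQ_\Phi$ is an $\cO_X$-module extension of
$\cA$ by $\ker(\cA^\vee\to\g^\vee)=\Omega^1_X$.

Since $\iota_a\langle u,u\rangle=0$, we have $D\omega_q=-L_a\Phi+\iota_aR_\Phi$.
Using \eqref{eq:cartan} we get
\begin{align}
\omega_{[q,q']}
&=L_aD\alpha'-L_{a'}\omega_q+\iota_{a'}D\omega_q-\iota_{[a,a']}\Phi\notag\\
&=L_a\omega_{q'}-L_{a'}\omega_q+\iota_{a'}\iota_aR_\Phi .\label{eq:key}
\end{align}
Lie derivatives preserve $\Omega^2_\cA$, so $\cQ_\Phi$ is closed under the
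bracket.

Axioms \eqref{ax:leib}--\eqref{ax:form} can be read off from the definitions.
Axiom \eqref{ax:inv} holds because $L_a$ preserves the duality pairing and
$\omega_q$ is skew. For \eqref{ax:sym},
\[
[q,q]=(0,L_a\alpha-\iota_aD\alpha)=(0,d\iota_a\alpha).
\]
The component of $R_\Phi$ in $S^2\g^\vee$ vanishes, which says that
$\lambda(x,x)=\frac12\langle x,x\rangle$ for $x\in\g$. So for
$q=(x,\alpha)\in\cQ_\Phi$ we have $\langle q,q\rangle=2\alpha(x)=\langle x,x\rangle$.
This is \eqref{ax:ind}.

By \eqref{eq:cartan}, the operators $[q,\ ]$ and $[q',\ ]$ have commutator
\[
(a'',\alpha'')\mapsto\bigl([[a,a'],a''],\,
L_{[a,a']}\alpha''-\iota_{a''}(L_a\omega_{q'}-L_{a'}\omega_q)\bigr).
\]
Comparing with \eqref{eq:key} gives
$J(q,q',q'')=(0,\iota_{a''}\iota_{a'}\iota_aR_\Phi)$. This vanishes identically if
and only if $R_\Phi=0$.

Finally, adding $H$ to $\Phi$ subtracts $\iota_aH\in\Omega^2_\cA$ from $\omega_q$.
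This leaves the subsheaf unchanged and adds $\iota_{a'}\iota_aH$ to the bracket.
\end{proof}

\subsection{Morphisms}
For $B\in\Omega^2_\cA$ put $\exp(B)(a,\alpha)=(a,\alpha+\iota_aB)$. This is an
isometry of $\cA\oplus\cA^\vee$, and $\exp(B)\exp(B')=\exp(B+B')$. For
$B\in\Omega^2_X$ it agrees with the earlier notation.

\begin{lemma}\label{lem:morphisms}
Suppose that $\Phi$ and $\Phi'$ are admissible. The morphisms
$\cQ_\Phi\to\cQ_{\Phi'}$ are exactly the maps $\exp(B)$ with $B\in\Omega^2_\cA$
and $\Phi=\Phi'+DB$.
\end{lemma}

\begin{proof}
Suppose that $\Phi=\Phi'+DB$, and let $\omega'$ be defined by $\Phi'$. Then
\[
\omega'_{\exp(B)q}=\omega_q+D\iota_aB+\iota_aDB=\omega_q+L_aB .
\]
So $\exp(B)$ maps $\cQ_\Phi$ onto $\cQ_{\Phi'}$. It preserves brackets because
$L_a\iota_{a'}B-\iota_{a'}L_aB=\iota_{[a,a']}B$.

Conversely, a morphism is the identity on $\Omega^1_X$ and on $\cA$, so it has the
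form $(a,\alpha)\mapsto(a,\alpha+\beta(a))$ for an $\cO_X$-linear
$\beta:\cA\to\cA^\vee$. As it is an isometry, $\beta(a)=\iota_aB$ for some
$B\in\Omega^2_\cA$. Composing with $\exp(-B)$ shows that $\cQ_\Phi$ and
$\cQ_{\Phi'+DB}$ are the same subsheaf with the same bracket. The subsheaf
determines $\lambda$ and the bracket determines $C$. Hence $\Phi=\Phi'+DB$.
\end{proof}

\begin{proposition}\label{prop:torsor}
Every Courant extension is locally isomorphic to some $\cQ_\Phi$ with
$D\Phi=\frac12\langle u,u\rangle$. Properties \textup{(T1)} and \textup{(T2)}
hold. The stack $\CEXT$ is locally non-empty if and only if $\cA$ has, locally, a
connection with exact Pontryagin form.
\end{proposition}

\begin{proof}
The assertions are local, so fix a connection $\nabla$. By Lemma \ref{lem:local},
every pre-Courant extension is locally isomorphic to some $\cQ_{\Phi_\nabla+H}$.
By Proposition \ref{prop:construction} and \eqref{eq:example}, this is a Courant
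extension exactly when $dH=\frac12\langle c(\nabla)\wedge c(\nabla)\rangle$. That
proves everything except (T2).

By Lemma \ref{lem:morphisms}, the morphisms $\cQ_{\Phi+H}\to\cQ_{\Phi+H'}$ are the
maps $\exp(B)$ with $H-H'=dB+\iota_uB$. The component of this equation in
$\cA^\vee\otimes\g^\vee$ is $\iota_uB=0$, that is, $B\in\Omega^2_X$. This gives
(T2).
\end{proof}

\subsection{The class of the stack}

\begin{theorem}[Bressler]\label{thm:main}
If $\cA$ has, locally on $X$, a connection with exact Pontryagin form, then
$\CEXT$ is an $\ECA$-torsor, and the natural map
\[
H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)\to H^4(X;\tau_{\leq4}\Omega^{\geq2}_X)
\]
sends its class to $-\frac12\Pi(\cA,\ip)$.
\end{theorem}

\begin{proof}
The torsor property is Proposition \ref{prop:torsor}. Choose an open cover
$\{U_i\}$, connections $\nabla_i$ on $U_i$, and $3$-forms $H_i$ with
$dH_i=\frac12\Pi_i$. Put $\gamma_i=\gamma_{\nabla_i}$ and
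\[
\Phi_i=H_i-\tfrac12P(0,\gamma_i),\qquad
B_{ij}=-\tfrac12P(0,\gamma_i,\gamma_j),\qquad
H_{ij}=H_j-H_i-\tfrac12\Pi_{ij}.
\]
Apply \eqref{eq:stokes} to $(0,\gamma_i)$, to $(0,\gamma_i,\gamma_j)$ and to
$(0,\gamma_i,\gamma_j,\gamma_k)$. The results are
\begin{align*}
D\Phi_i&=\tfrac12\langle u,u\rangle,\\
\Phi_j&=\Phi_i+H_{ij}+DB_{ij},\\
B_{ij}+B_{jk}-B_{ik}&=-\tfrac12\Pi_{ijk}.
\end{align*}
By the first equation, $\cQ_i=\cQ_{\Phi_i}$ is a Courant extension on $U_i$. By
the second, $H_{ij}$ is closed and $\phi_{ij}=\exp(B_{ij})$ is a morphism
$\cQ_j\to(\cQ_i)_{H_{ij}}$. By the third, \eqref{eq:class} holds with
$B_{ijk}=-\frac12\Pi_{ijk}$. The image of the class of $\CEXT$ is therefore
represented by
\[
(0,H_{ij},B_{ijk})=-\tfrac12(\Pi_i,\Pi_{ij},\Pi_{ijk})+(dH_i,\,H_j-H_i,\,0).
\]
The last term is the total differential of the cochain $(H_i)$.
\end{proof}

\begin{corollary}
A Courant extension of $(\cA,\ip)$ exists on $X$ if and only if $\Pi(\cA,\ip)=0$.
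\end{corollary}

\begin{proof}
Let $\mathcal H=\Omega^{4,cl}_X/d\Omega^3_X$. The image of $\Pi(\cA,\ip)$ in
$H^0(X;\mathcal H)$ is given by the local Pontryagin forms. Hence either condition
implies the hypothesis of the theorem. The map in the theorem is injective,
because it is induced by an inclusion of complexes with quotient quasi-isomorphic
to $\mathcal H[-4]$. Finally, a torsor has a global object exactly when its class
vanishes.
\end{proof}

\begin{corollary}
For the Atiyah algebra of a vector bundle $\cE$, with the trace pairing, the stack
of Courant extensions has class $-\ch_2(\cE)$.
\end{corollary}

\begin{proof}
Local frames give flat connections, and $\Pi=2\ch_2(\cE)$ by the Chern--Weil
definition of $\ch_2$.
\end{proof}

\begin{remark}
It is through the last corollary that the theorem enters the calculation of the
class of chiral differential operators in \cite[\S\S5--6]{Br}.
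\end{remark}

\appendix
\section{Explicit cocycles}\label{app}

The proof did not require the value of any integral. We record the values in order
to compare conventions with \cite{Br}. Put $A_{ij}=\nabla_j-\nabla_i$. On
$\Delta^1$ the curvature is
\[
\widetilde F=c(\nabla_i)+t[\nabla_i,A_{ij}]+\tfrac12t^2[A_{ij},A_{ij}]+dt\,A_{ij}.
\]
On $\Delta^2$ only the part $dt_1A_{ij}+dt_2A_{ik}$ of $\widetilde F$ contributes.
Integration gives
\begin{align*}
\Pi_i&=\langle c(\nabla_i)\wedge c(\nabla_i)\rangle,\\
\Pi_{ij}&=2\langle c(\nabla_i)\wedge A_{ij}\rangle
+\langle[\nabla_i,A_{ij}]\wedge A_{ij}\rangle
+\tfrac13\langle[A_{ij},A_{ij}]\wedge A_{ij}\rangle,\\
\Pi_{ijk}&=-\langle A_{ij}\wedge A_{jk}\rangle .
\end{align*}

In \cite{Br} the total differential on $p$-cochains of $n$-forms is
$d+(-1)^n\check\partial$. Multiplication by $(-1)^{pn}$ carries our total complex
isomorphically onto that one. It sends our Pontryagin cocycle to
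$(\Pi_i,-\Pi_{ij},\Pi_{ijk})$, which is the cocycle
$\Pi^{4,0}+\Pi^{3,1}+\Pi^{2,2}$ of \cite[\S A.3]{Br}. It sends $(H_{ij},B_{ijk})$
to
\[
\bigl(H_i-H_j+\tfrac12\Pi_{ij},\ \tfrac12\langle A_{ij}\wedge A_{jk}\rangle\bigr),
\]
which is the cocycle $-\widehat{\mathcal P}$ representing the stack in
\cite[\S4.4]{Br}. So Theorem \ref{thm:main} agrees with \cite[Theorem 4.1]{Br} in
both sign and normalization.

\end{document}
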